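\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\kk}{{\mathbb K}}
\newcommand{\xpx}{X_1\times\dots\times X_n}
\newcommand{\xtx}{X_1\otimes\dots\otimes X_n}
\newcommand{\epe}{E_1\times\dots\times E_n}
\newcommand{\Lxx}{\mathcal{L}(X_1,\dots,X_n)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\tlin}{\widetilde{T}}
\newcommand{\alin}{\widetilde{A}}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem*{theokwapien}{Kwapie\'n Type Characterization}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title[Multilinear Factorization via the Parallelogram Law]{Multilinear Factorization through Hilbert Spaces via the Parallelogram Law}
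\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kwapie\'n type characterization, due to Fern\'andez-Unzueta and Garc\'ia-Hern\'andez, of the multilinear operators that factor through a Hilbert space. The proof consists in observing that a function which is maximal among those satisfying Kwapie\'n's inequality obeys the parallelogram law. It yields the exact constant, for real and complex scalars alike, and it needs no ultraproducts, measures, compactness or Hahn--Banach argument. The local character of the factorization property is a corollary, and the same proof applies to homogeneous polynomials.
\end{abstract}
\maketitle

\section{Introduction}

To factor an operator through a Hilbert space one has to produce an inner product, although none appears among the data. For linear operators, a classical theorem of Lindenstrauss and Pe\l czy\'nski \cite{LP} and Kwapie\'n \cite{K} says that this is possible exactly when the operator satisfies a quadratic inequality on finite sequences. Proofs can be found in the monographs \cite[Th.~2.4]{P} and \cite[Th.~7.3.4]{AK}.

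The theorem has counterparts for Lipschitz maps \cite{CD}, multilinear operators \cite{FG} and Bloch mappings \cite{CJR}. This note concerns the multilinear one. According to Fern\'andez-Unzueta and Garc\'ia-Hern\'andez \cite{FG}, a multilinear operator $T:\xpx\to Y$ between Banach spaces \emph{factors through a Hilbert space} if $T=B\circ A$, where $A$ is a bounded multilinear operator into a Hilbert space $H$, and $B$ is a Lipschitz map into $Y$ defined on a subset of $H$ containing the range of $A$. The infimum of $\|A\|\Lip(B)$ over these factorizations is denoted by $\Gamma(T)$. Let $\pi$ be the projective norm, and write $\otimes x=x^1\otimes\dots\otimes x^n$ for $x=(x^1,\dots,x^n)$. Their main result \cite[Th.~3.3]{FG} reads as follows.

\begin{theokwapien}
A multilinear operator $T:\xpx\to Y$ factors through a Hilbert space precisely when, for some constant $C$, the inequality
\begin{equation}\label{kw}
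\sum_{i=1}^m\|T(x_i)-T(z_i)\|^2\leq C^2\sum_{i=1}^m\pi({\otimes s_i}-{\otimes t_i})^2
\end{equation}
is satisfied by all finite families $x_i,z_i,s_i,t_i\in\xpx$ such that
\begin{equation}\label{dom}
\sum_{i=1}^m|\varphi(x_i)-\varphi(z_i)|^2\leq\sum_{i=1}^m|\varphi(s_i)-\varphi(t_i)|^2
\end{equation}
for every bounded multilinear form $\varphi$. The least such $C\geq0$ is $\Gamma(T)$.
\end{theokwapien}

One cannot obtain this by applying the linear theorem to the linearization of $T$, which need not factor through a Hilbert space when $T$ does \cite[Sec.~2.1]{FG}. The proof in \cite{FG} has two stages. On finite dimensional subspaces, two cones in a space $C(K)$ are separated by a measure $\mu$, which is then normalized so as to give a factorization through $L_2(\mu)$. These local factorizations are assembled by means of an ultraproduct, adjoints of Lipschitz maps and a passage to $Y^{**}$.

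In neighboring settings there are proofs without the second stage. In \cite{CJR} the separation is carried out on a weak$^*$ compact dual ball. The most economical argument we know, and the closest to ours, is the linear one in Albiac and Kalton \cite[Sec.~7.3]{AK}; see also \cite[Lemma~1.2.5]{KLW}. There one introduces a space of quadratic functions on the dual, defines a sublinear functional on it, applies the Hahn--Banach theorem, and turns the resulting linear functional into an inner product. That scheme could also be adapted to multilinear operators.

Our proof dispenses with the auxiliary function space and the functionals on it. We regard the left-hand side of \eqref{kw} as a sum of squares of values of a function on $\xtx$, and we enlarge this function as far as the inequality permits. Once it cannot be enlarged, every vector takes part in an almost sharp instance of the inequality. This forces the parallelogram law, so the enlarged function is itself the required Hilbertian seminorm. The only theorems invoked are Zorn's lemma and the Jordan--von Neumann theorem.

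The use of an extremal element is borrowed from the well known proof of the Hahn--Banach theorem which shows that a minimal sublinear functional is linear (see \cite[Ch.~I]{S}). Concatenating dominated sequences is standard, and occurs in \cite{AK,CJR,FG,P}. We are not aware of an earlier proof of the criterion, linear or multilinear, that derives the parallelogram law from maximality.

Section \ref{sec:adm} contains the maximality argument. In Section \ref{sec:kw} we deduce the characterization, and from it the localization theorem that \cite{FG} proves with ultraproducts. Section \ref{sec:pol} deals with polynomials. No result of \cite{FG} is used in the proofs.

\subsection{Notation and Preliminaries}\label{sec:not}

All spaces are over $\kk=\mathbb R$ or $\mathbb C$, and $X_1,\dots,X_n,Y$ are Banach spaces. The bounded multilinear forms on $\xpx$ make up the space $\Lxx$. We put $\Sigma=\{\otimes x\mid x\in\xpx\}$ and, for $u\in\xtx$,
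$$\pi(u)=\inf\Big\{\sum_j\|x_j^1\|\cdots\|x_j^n\|\;\Big|\;u=\sum_j{\otimes x_j}\Big\}.$$
A multilinear operator $T$ corresponds to the linear map $\tlin$ on $\xtx$ with $\tlin(\otimes x)=T(x)$, and the definition of $\pi$ gives $\|\tlin\|=\|T\|$. In particular, $\Lxx$ is the dual of $(\xtx,\pi)$.

Let $V$ be a normed space. Boldface letters stand for finite, possibly empty, sequences in $V$, and $(\bu,\bw)$ is the concatenation of $\bu$ and $\bw$. For $\bu=(u_i)$ and a function $N:V\to[0,\infty)$ we abbreviate
$$N(\bu)^2=\sum_iN(u_i)^2,\qquad \|\bu\|^2=\sum_i\|u_i\|^2 .$$
We write $\bu\prec\bv$, and say that $\bv$ \emph{dominates} $\bu$, when
$$\sum_i|\varphi(u_i)|^2\leq\sum_j|\varphi(v_j)|^2\qquad\text{for all }\varphi\in V^*.$$
This relation is reflexive and transitive, and ignores the order of the terms. It persists if terms are deleted on the left or if both sides are multiplied by a scalar. Moreover, $\bu\prec\bv$ and $\bu'\prec\bv'$ imply $(\bu,\bu')\prec(\bv,\bv')$.

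A seminorm $N$ on $V$ is \emph{Hilbertian} if
$$N(u+v)^2+N(u-v)^2=2N(u)^2+2N(v)^2\qquad\text{for all }u,v\in V.$$
The Jordan--von Neumann theorem \cite{JvN} states that a norm with this property, on a real or complex space, comes from an inner product. Thus, for a Hilbertian seminorm $N$, the completion $H$ of $V/\{N=0\}$ is a Hilbert space, and the canonical linear map $J:V\to H$ satisfies $\|Ju\|=N(u)$.

\section{Admissible Functions and the Parallelogram Law}\label{sec:adm}

In this section we fix a normed space $V$, a constant $C\geq0$, and a set $S\subset V$ that spans $V$ and is stable under multiplication by positive numbers.

\begin{definition}
A function $N:V\to[0,\infty)$ is \emph{admissible} if it is homogeneous, that is, $N(\lambda u)=|\lambda|N(u)$ for $\lambda\in\kk$ and $u\in V$, and
\begin{equation}\label{adm}
N(\bu)^2\leq C^2\|\bp\|^2\qquad\text{whenever $\bu$ is in $V$, $\bp$ is in $S$ and $\bu\prec\bp$.}
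\end{equation}
\end{definition}

Neither continuity nor the triangle inequality is required.

\begin{proposition}\label{max}
For every admissible function $N_0$ there is an admissible Hilbertian seminorm $N\geq N_0$.
\end{proposition}

\begin{proof}
\emph{A maximal element.} Let $u\in V$, and write $u=\sum_j\lambda_jp_j$ with $p_j\in S$. By the Cauchy--Schwarz inequality, $(u)\prec(rp_j)_j$ for large $r>0$. So \eqref{adm} bounds all admissible functions at $u$ by one constant, and the pointwise supremum of a nonempty chain of them is finite. This supremum is admissible, since each instance of \eqref{adm} involves only finitely many vectors. By Zorn's lemma there is an admissible $N\geq N_0$ which is maximal for the pointwise order.

\smallskip
\emph{Every vector occurs in an almost sharp inequality.} We claim that, given $v\in V$ and $\varepsilon>0$, there are $\bw$ in $V$ and $\bp$ in $S$ with
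\begin{equation}\label{sharp}
(v,\bw)\prec\bp\qquad\text{and}\qquad C^2\|\bp\|^2<N(v)^2+N(\bw)^2+\varepsilon .
\end{equation}
For $v=0$ take empty sequences. For $v\neq0$, enlarge $N$ on the line $\kk v$ by setting
$$N'(\lambda v)=|\lambda|\big(N(v)^2+\varepsilon\big)^{1/2},\qquad N'=N\ \text{ outside }\kk v.$$
The function $N'$ is homogeneous and, by maximality, not admissible. Hence $C^2\|\bp\|^2<N'(\bu)^2$ for some $\bu\prec\bp$ with $\bp$ in $S$. Arrange $\bu$ as $(\lambda_1v,\dots,\lambda_kv,\bw)$, with $\bw$ outside $\kk v$. Some $\lambda_i$ is nonzero, since $N$ satisfies \eqref{adm}. After multiplying $\bu$ and $\bp$ by a positive number we may assume that $\sum_i|\lambda_i|^2=1$. Then $(v,\bw)\prec\bu\prec\bp$ and $N'(\bu)^2=N(v)^2+\varepsilon+N(\bw)^2$, which proves \eqref{sharp}.

\smallskip
\emph{The parallelogram law.} Suppose that $\bu\prec\bv=(v_1,\dots,v_l)$. Apply \eqref{sharp} to each $v_j$, and let $\bw$ and $\bp$ be the concatenations of the sequences obtained. Then $(\bu,\bw)\prec(\bv,\bw)\prec\bp$, so that
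$$N(\bu)^2+N(\bw)^2\leq C^2\|\bp\|^2\leq N(\bv)^2+N(\bw)^2+l\varepsilon .$$
Cancelling $N(\bw)^2$ and letting $\varepsilon\to0$, we find that
\begin{equation}\label{mono}
\bu\prec\bv\quad\Longrightarrow\quad N(\bu)^2\leq N(\bv)^2 .
\end{equation}
The sequences $(u+v,u-v)$ and $(u,u,v,v)$ dominate each other, so \eqref{mono} gives the parallelogram law.

It also gives the triangle inequality. Indeed, let $a>N(u)$ and $b>N(v)$. By Cauchy--Schwarz, $\big((u+v)/\sqrt{a+b}\,\big)\prec\big(u/\sqrt a,\,v/\sqrt b\,\big)$, whence
$$\frac{N(u+v)^2}{a+b}\leq\frac{N(u)^2}{a}+\frac{N(v)^2}{b}\leq a+b .$$
Thus $N(u+v)\leq a+b$, and therefore $N(u+v)\leq N(u)+N(v)$.
\end{proof}

\section{Kwapie\'n Type Characterization}\label{sec:kw}

We now take $V=(\xtx,\pi)$, $S=\Sigma$ and $D=\{p-q\mid p,q\in S\}$. Note that $0\in S\subset D$, and that $D$ is stable under multiplication by scalars. With $u_i={\otimes x_i}-{\otimes z_i}$ and $v_i={\otimes s_i}-{\otimes t_i}$, condition \eqref{dom} says that $(u_i)_{i=1}^m\prec(v_i)_{i=1}^m$, and \eqref{kw} becomes
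\begin{equation}\label{kw2}
\sum_{i=1}^m\|\tlin u_i\|^2\leq C^2\sum_{i=1}^m\pi(v_i)^2 .
\end{equation}
Hence the characterization stated in the Introduction, including the value of the best constant, follows from the equivalence of (i) and (ii) below. That equivalence also shows that the infimum defining $\Gamma(T)$ is attained.

\begin{theorem}\label{main}
For a multilinear operator $T:\xpx\to Y$ and a constant $C\geq0$, the following are equivalent:
\begin{itemize}
\item[(i)] $T$ has a factorization $T=B\circ A$ through a Hilbert space such that $\|A\|\Lip(B)\leq C$.
\item[(ii)] Inequality \eqref{kw2} holds whenever $u_i,v_i\in D$ and $(u_i)_{i=1}^m\prec(v_i)_{i=1}^m$.
\item[(iii)] Inequality \eqref{kw2} holds whenever $u_i\in D$, $v_i\in S$ and $(u_i)_{i=1}^m\prec(v_i)_{i=1}^m$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). This is the usual argument. Let $(e_k)$ be an orthonormal basis of the span of the vectors $\alin u_i$ and $\alin v_i$. Applying the domination to each functional $\langle\alin(\cdot),e_k\rangle$ and summing over $k$, we get $\sum_i\|\alin u_i\|^2\leq\sum_i\|\alin v_i\|^2$. Since $u_i\in D$, the Lipschitz condition on $B$ gives $\|\tlin u_i\|\leq\Lip(B)\|\alin u_i\|$. Together with $\|\alin v_i\|\leq\|A\|\pi(v_i)$, this yields \eqref{kw2}.

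(ii)$\Rightarrow$(iii) holds because $S\subset D$.

(iii)$\Rightarrow$(i). Define a homogeneous function on $V$ by
$$N_0(u)=\|\tlin u\|\quad\text{if }u\in D,\qquad N_0(u)=0\quad\text{if }u\notin D.$$
It is admissible: given $\bu\prec\bp$ with $\bp$ in $S$, delete the terms of $\bu$ outside $D$, add zeros to make the two lengths equal, and apply (iii). Let $N\geq N_0$ be given by Proposition~\ref{max}, and let $J$ be a linear map from $V$ into a Hilbert space with $\|Ju\|=N(u)$. The operator $A(x)=J(\otimes x)$ is multilinear, and \eqref{adm} with $\bu=\bp=(\otimes x)$ shows that
$$\|A(x)\|=N(\otimes x)\leq C\pi(\otimes x)\leq C\|x^1\|\cdots\|x^n\| .$$
So $\|A\|\leq C$. Moreover, for all $x$ and $z$,
$$\|T(x)-T(z)\|=N_0({\otimes x}-{\otimes z})\leq N({\otimes x}-{\otimes z})=\|A(x)-A(z)\| .$$
Therefore $B(A(x))=T(x)$ is a well defined map on the range of $A$, and $\Lip(B)\leq1$.
\end{proof}

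\subsection{The Local Character of the Factorization}

The next statement is \cite[Th.~3.2]{FG}. There it is a step towards the characterization, while here it is a consequence. We set $\Gamma(T)=\infty$ when $T$ does not factor through a Hilbert space.

\begin{corollary}
For every multilinear operator $T:\xpx\to Y$,
$$\Gamma(T)=\sup\Gamma\big(Q_L\circ T|_{\epe}\big),$$
where $E_k$ runs over the finite dimensional subspaces of $X_k$, $L$ runs over the closed finite codimensional subspaces of $Y$, and $Q_L:Y\to Y/L$ is the quotient map.
\end{corollary}

\begin{proof}
Call the supremum $s$. Restricting a factorization of $T$ and composing it with $Q_L$ shows that $s\leq\Gamma(T)$.

Now assume $s<\infty$, and let $u_i={\otimes x_i}-{\otimes z_i}$ and $v_i={\otimes s_i}$ be as in (iii) of Theorem~\ref{main}. Let $E_k$ be spanned by the $k$-th coordinates of the $x_i$, $z_i$ and $s_i$. Every multilinear form on $\epe$ extends to an element of $\Lxx$, by composition with bounded projections onto the $E_k$. So $(u_i)\prec(v_i)$ also holds in $E_1\otimes\dots\otimes E_n$. In both tensor products, $\pi(v_i)=\|s_i^1\|\cdots\|s_i^n\|$. Choose a norming functional for each $\tlin u_i$ and let $L$ be the intersection of their kernels, so that $\|Q_L\tlin u_i\|=\|\tlin u_i\|$. Theorem \ref{main}, applied to $Q_L\circ T|_{\epe}$, gives \eqref{kw2} with $C=s$. Thus $T$ satisfies (iii) with this constant, and $\Gamma(T)\leq s$.
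\end{proof}

\section{The Case of Homogeneous Polynomials}\label{sec:pol}

For an $n$-homogeneous polynomial $P:X\to Y$ between Banach spaces, factorizations $P=B\circ A$ through a Hilbert space and the number $\Gamma(P)$ are defined as before, with $A$ now a bounded $n$-homogeneous polynomial. Write $\otimes^nx=x\otimes\dots\otimes x$. The span of these tensors carries the symmetric projective norm
$$\pi_{n,s}(u)=\inf\Big\{\sum_j|\lambda_j|\,\|x_j\|^n\;\Big|\;u=\sum_j\lambda_j\,{\otimes^nx_j}\Big\}.$$
We recover \cite[Th.~5.3]{FG}.

\begin{theorem}
Let $P:X\to Y$ be an $n$-homogeneous polynomial and let $C\geq0$. Then $P$ has a factorization through a Hilbert space with $\|A\|\Lip(B)\leq C$ if and only if
$$\sum_{i=1}^m\|P(x_i)-P(z_i)\|^2\leq C^2\sum_{i=1}^m\pi_{n,s}({\otimes^ns_i}-{\otimes^nt_i})^2$$
whenever $x_i,z_i,s_i,t_i\in X$ satisfy \eqref{dom} for every bounded $n$-homogeneous polynomial $\varphi:X\to\kk$.
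\end{theorem}

\begin{proof}
Let $S=\{\otimes^nx\mid x\in X\}$, let $V$ be its span with the norm $\pi_{n,s}$, and let $D=\{p-q\mid p,q\in S\}$. The formula $\widetilde P(\otimes^nx)=P(x)$ identifies $n$-homogeneous polynomials on $X$ with linear maps on $V$, and it preserves norms. The set $S$ contains $0$ and is stable under positive scalars, and under all scalars if $\kk=\mathbb C$. Since $D=-D$, the set $D$ is stable under all scalars for either field. Finally, $\pi_{n,s}(\otimes^nx)\leq\|x\|^n$. These are the only facts about $V$, $S$ and $D$ used in the proof of Theorem \ref{main}, which therefore applies with $\otimes^nx$ in place of $\otimes x$.
\end{proof}

\end{document}
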